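\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Ceil}[1]{\lceil #1\rceil}
\newcommand{\Norm}[1]{\left\| #1\right\|}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Lip}{\mathrm{Lip}_\rho}
\newcommand{\Vip}{\overline{\varsigma}}
\newcommand{\vip}{\underline{\varsigma}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

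\title{A short proof of existence, uniqueness and moment bounds for
stochastic time-fractional diffusion equations on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{5in}
\footnotesize
\textbf{Abstract:}
We give a short, self-contained proof of the theorem of Chen, Hu and Nualart
on existence, uniqueness and moments for
\[
\Big(\partial^\beta+\frac{\nu}{2}(-\Delta)^{\alpha/2}\Big)u
=I_t^\gamma\big[\rho(u)\dot W\big]
\]
under Dalang's condition. One contraction argument treats slow and fast
diffusions, with bounded or measure-valued initial data. It needs neither
Fox H-functions nor estimates on increments of the fundamental solution.
Uniqueness is proved with no growth assumption on the solution. We also show
that when $1<\alpha\le\beta<2$ the original statement needs a restriction on
the initial position: a Dirac mass is not admissible.

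\vspace{2ex}
\textbf{MSC 2010 subject classifications:} Primary 60H15. Secondary 60G60, 35R60.

\vspace{2ex}
\textbf{Keywords:} time-fractional stochastic equations, rough initial data,
weighted norms, moment bounds.
\end{minipage}
\end{center}

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{E:SPDE}
\begin{cases}
\Big(\partial^\beta+\dfrac{\nu}{2}(-\Delta)^{\alpha/2}\Big)u(t,x)
=I_t^\gamma\big[\rho(u(t,x))\dot W(t,x)\big], & t>0,\ x\in\R^d,\\[0.5em]
\partial_t^{\,j}u(0,\cdot)=\mu_j, & 0\le j\le\Ceil{\beta}-1,
\end{cases}
\end{equation}
with $\alpha\in(0,2]$, $\beta\in(0,2)$, $\gamma\ge0$ and $\nu>0$. The noise
$\dot W$ is white in space and time and $\rho$ is Lipschitz. The operator
$I_t^\gamma$ is convolution in time with $t^{\gamma-1}/\Gamma(\gamma)$ (the
identity if $\gamma=0$), and
$\partial^\beta=I_t^{\Ceil{\beta}-\beta}\partial_t^{\Ceil{\beta}}$ is the
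Caputo derivative. The choice $\alpha=2$, $\beta=1$, $\gamma=0$ gives the
stochastic heat equation.

In Fourier variables the linear equation is solved by the Mittag-Leffler
functions $E_{\beta,b}(z)=\sum_{n\ge0}z^n/\Gamma(\beta n+b)$. The fundamental
solutions are therefore members of the family $G_b$, $b>0$, defined by
\begin{equation}\label{E:G}
\calF G_b(t,\cdot)(\xi)=t^{b-1}E_{\beta,b}\big(-\tfrac{\nu}{2}t^\beta|\xi|^\alpha\big).
\end{equation}
In the notation of \cite{CHN}, $Y=G_{\beta+\gamma}$, $Z=G_{\Ceil{\beta}}$ and
$Z^*=G_1$. Equation \eqref{E:SPDE} stands for
\begin{equation}\label{E:Mild}
u=J_0+I,\qquad
I(t,x)=\int_0^t\!\!\int_{\R^d}Y(t-s,x-y)\rho(u(s,y))\,W(\ud s,\ud y),
\end{equation}
where
\begin{equation}\label{E:J0}
J_0(t,x)=\sum_{b=1}^{\Ceil{\beta}}\int_{\R^d}G_b(t,x-y)\,\mu_{b-1}(\ud y).
\end{equation}
The $\mu_j$ are locally finite signed Borel measures for which $J_0$ is
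defined, that is, the integrals in \eqref{E:J0} converge absolutely for all
$t>0$ and $x\in\R^d$. We always assume \emph{Dalang's condition}
\begin{equation}\label{E:Dalang}
d<2\alpha+\frac{\alpha}{\beta}\min(2\gamma-1,0).
\end{equation}

Chen, Hu and Nualart \cite[Theorems 3.1 and 3.2]{CHN}\footnote{Statements and
numbering refer to the arXiv version of September 2015.} obtain existence,
uniqueness, $L^p(\Omega)$-continuity and moment bounds for two kinds of data.

\medskip
\noindent\textbf{Case I:} The homogeneous solution is bounded on strips:
\begin{equation}\label{E:Bdd}
\widehat C_t:=\sup_{0<s\le t,\ x\in\R^d}|J_0(s,x)|<\infty\qquad\text{for all }t>0.
\end{equation}

\noindent\textbf{Case II:} $\alpha>d=1$, and each $\mu_j$ lies in the class
$\mathcal M_{\alpha,\beta}(\R)$ of measures $\mu$ with
\begin{equation}\label{E:Meas}
\begin{cases}
\displaystyle\int_\R e^{-\eta|x-y|^{1+\lfloor\beta\rfloor}}|\mu|(\ud y)<\infty
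\quad\text{for all }\eta>0,\ x\in\R, & \text{if }\alpha=2,\\[1em]
\displaystyle\sup_{x\in\R}\int_\R\frac{|\mu|(\ud y)}{1+|x-y|^{1+\alpha}}<\infty,
& \text{if }\alpha<2.
\end{cases}
\end{equation}

Their proof runs the Picard scheme of Chen and Dalang \cite{CD}, as adapted by
Chen \cite{Chen}. Its inputs are a representation of $G_b$ by Fox H-functions,
a nine-case expansion at the origin, asymptotics at infinity, increment
estimates for $Y$, a comparison of the tails of $Y$ at nearby points, and
pointwise bounds on a resolvent kernel.

Shorter arguments are known for parts of the statement. Fixed points in
weighted moment norms are a standard tool; see Foondun and Khoshnevisan
\cite{FK}. In Case I, existence and uniqueness among fields with bounded second
moments follow from Chong's theory of Volterra equations \cite{Chong}, which
also allows general weights and addresses $L^p(\Omega)$-continuity. Mijena and
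Nane \cite{MN} treat $\gamma=1-\beta$, and Chen, Guo and Song \cite{CGS} treat
linear $\rho$. For measure data the closest work is that of Huang
\cite{Huang} on the heat equation. He uses a constant plus the homogeneous
solution as a weight and relies on the semigroup property, which fails for
$\beta\ne1$.

Our proof covers both cases and rests on three observations.
\begin{enumerate}[(1)]
\item The moment bound to be proved can itself serve as the weight. The
solution map is then a contraction by the resolvent identity alone.
\item A stochastic convolution with bounded integrand is
$L^p(\Omega)$-continuous because translations are continuous in
$L^2(\R^{1+d})$. Unbounded integrands are handled by truncation, provided we
control $|J_0|^r$ for some $r>2$ rather than $J_0^2$.
\item One convolution inequality (Lemma \ref{L:Conv}) does the rest. Used
forward in time it controls measure data. Used backward in time it gives
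uniqueness.
\end{enumerate}
In Case I, existence, the moment bounds and the continuity of $I$ use nothing
about $Y$ except its $L^2$ norm. The remaining assertions also use the tails of
$G_b$, which we derive directly from \eqref{E:G}. No lemma of \cite{CHN} is
invoked. We do not revisit the results of that paper on H\"older regularity,
positivity and intermittency.

Section \ref{S:Pre} fixes notation and Section \ref{S:Main} contains the
statements. Section \ref{S:G} collects what we need about $G_b$, and Section
\ref{S:Proof} proves the theorems. The Appendix checks that $J_0$ is continuous.

\section{Some preliminaries and notation}\label{S:Pre}

Put
\[
h:=\beta/\alpha,\qquad \theta:=2(\beta+\gamma)-1-dh .
\]
Then \eqref{E:Dalang} says that $d<2\alpha$ and $\theta>0$. (Our $\theta$ is
$1-\sigma$ in \cite{CHN}.) Functions on $D:=(0,\infty)\times\R^d$ are extended by
zero to $t\le0$, and ``locally'' means on compact subsets of $D$. We write $*$
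for convolution in space and $\star$ for convolution in space and time. Positive
constants $c$ and $C$ may change from line to line. Let
\[
k:=Y^2,\qquad \calK_\lambda:=\sum_{n\ge1}\lambda^{2n}k^{\star n}\quad(\lambda>0).
\]

We use the augmented filtration of $W$ and denote the norm of $L^p(\Omega)$ by
$\Norm{\cdot}_p$. The notion of solution is that of \cite[Definition 2.1]{CHN}.

\begin{definition}\label{D:Sol}
A \emph{random field solution} is an adapted, jointly measurable field $u$ on
$D$ such that $k\star\Norm{\rho(u)}_2^2$ is finite at every point,
\eqref{E:Mild} holds a.s.\ at every point, and $I$ is $L^2(\Omega)$-continuous.
\end{definition}

Let $\Lip$ be the Lipschitz constant of $\rho$, and fix $L_\rho>0$ and
$\Vip\ge0$ with $\rho(x)^2\le L_\rho^2(\Vip^2+x^2)$ on $\R$. Set
$\lambda_p:=4\sqrt p\,L_\rho$.

We use two standard facts about the Walsh integral \cite{Walsh}. First, if $X$
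is adapted and jointly measurable and $\iint_D\Norm{X}_2^2<\infty$, then
$\iint X\,\ud W$ is centered with variance $\iint\Norm{X}_2^2$, and
\begin{equation}\label{E:BDG}
\Big\|\iint_D X\,\ud W\Big\|_p^2\le4p\iint_D\Norm{X(s,y)}_p^2\,\ud s\,\ud y,
\qquad p\ge2 .
\end{equation}
This is the Burkholder--Davis--Gundy inequality with constant $2\sqrt p$
\cite{CK}, followed by Minkowski's inequality. Second, an adapted
$L^2(\Omega)$-continuous field has a predictable version, obtained as a limit
of step fields. We always choose such a version.

\section{Main results}\label{S:Main}

\begin{theorem}[Bounded homogeneous solution]\label{T:I}
Assume \eqref{E:Dalang} and Case I. Then \eqref{E:SPDE} has a random field
solution $u$, and any two solutions are versions of each other. Furthermore:
\begin{enumerate}[(1)]
\item $u$ is $L^p(\Omega)$-continuous on $D$ for every $p\ge2$.
\item At every point of $D$,
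\begin{equation}\label{E:Up}
\Norm{u}_p^2\le
\begin{cases}
J_0^2+(\Vip^2+J_0^2)\star\calK_{L_\rho}, & p=2,\\[0.3em]
2J_0^2+(\Vip^2+2J_0^2)\star\calK_{\lambda_p}, & p\ge2.
\end{cases}
\end{equation}
\item If $\rho(x)^2\ge l_\rho^2(\vip^2+x^2)$ on $\R$ for some $l_\rho>0$ and
$\vip\ge0$, then
\begin{equation}\label{E:Low}
\Norm{u}_2^2\ge J_0^2+(\vip^2+J_0^2)\star\calK_{l_\rho}.
\end{equation}
\item There is a constant $C_0=C_0(\alpha,\beta,\gamma,\nu,d)$ such that, for all $p\ge2$,
\begin{equation}\label{E:Exp}
\Norm{u(t,x)}_p^2\le2J_0^2(t,x)+\big(\Vip^2+2\widehat C_t^2\big)
\exp\big(C_0\lambda_p^{2/\theta}\,t\big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[Measure-valued initial data]\label{T:II}
Assume \eqref{E:Dalang} and Case II. If $\alpha\le\beta$, assume also that
$\mu_0$ has a bounded density; no further condition is put on $\mu_1$. Then
\eqref{E:SPDE} has a random field solution, unique up to versions, and
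parts (1)--(3) of Theorem \ref{T:I} hold.
\end{theorem}

Both proofs are completed in Section \ref{SS:End}. Compared with
\cite[Theorems 3.1 and 3.2]{CHN}, $p$ need not be an even integer, and
\eqref{E:Up} and \eqref{E:Low} require neither boundedness nor positivity of
$Y(1,\cdot)$. The only added hypothesis is the one on $\mu_0$ when
$\alpha\le\beta$. If it is simply omitted, the statement is false.

\begin{proposition}\label{P:No}
Let $d=1$, $1<\alpha\le\beta<2$, $\gamma\ge0$, $\rho(x)=x$, $\mu_0=\delta_0$ and
$\mu_1=0$. Then \eqref{E:Dalang} and \eqref{E:Meas} hold, but there is no random
field solution.
\end{proposition}

\section{Fundamental solutions}\label{S:G}

\subsection{The $L^2$ norm}

Fix an angle $\varphi$ with $\pi/2<\varphi<\min(\pi,\pi/\beta)$, and let
$\Sigma=\{z:|z|\ge1,\ |\arg z|\le\varphi\}$, with boundary oriented upward.
Since $\beta\varphi<\pi$, we have $|z^\beta+\tau|\ge c(1+\tau)$ for $z\in\Sigma$
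and $\tau\ge0$. For every real $b$,
\begin{equation}\label{E:Hankel}
E_{\beta,b}(-\tau)=\frac1{2\pi i}\int_{\partial\Sigma}
\frac{e^zz^{\beta-b}}{z^\beta+\tau}\,\ud z,\qquad\tau\ge0 .
\end{equation}
For $\tau<1$ this classical formula follows from the geometric series and
Hankel's integral for $1/\Gamma$, and it extends to all $\tau\ge0$ by
analyticity. Differentiation gives
\begin{equation}\label{E:Symbol}
\big|\partial_\tau^{\,j}E_{\beta,b}(-\tau)\big|\le C_{b,j}(1+\tau)^{-1-j},
\qquad\tau\ge0,\ j\ge0 .
\end{equation}
Let $g_b:=G_b(1,\cdot)$. As $d<2\alpha$, it is a real, even function in
$L^2(\R^d)$. If $d<\alpha$, its Fourier transform is integrable, so $g_b$ is
bounded and continuous. For a function $\psi$ on $\R^d$ write
$\psi_t(x):=t^{-dh}\psi(t^{-h}x)$. By \eqref{E:G},
\begin{equation}\label{E:Scale}
G_b(t,\cdot)=t^{b-1}(g_b)_t,\qquad k(t,\cdot)=t^{\theta-1}(g_{\beta+\gamma}^2)_t .
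\end{equation}
Hence $\iint_De^{-\kappa t}k=C_\sharp\Gamma(\theta)\kappa^{-\theta}$ for
$\kappa>0$, where $C_\sharp=\int g_{\beta+\gamma}^2$. Put
$C_0:=(2C_\sharp\Gamma(\theta))^{1/\theta}$ and $\kappa=C_0\lambda^{2/\theta}$.
Then $\iint_De^{-\kappa t}\calK_\lambda=\sum_{n\ge1}2^{-n}=1$, and therefore
\begin{equation}\label{E:Mass}
(1\star\calK_\lambda)(t,x)\le\exp\big(C_0\lambda^{2/\theta}\,t\big).
\end{equation}

\subsection{Behavior at infinity}

Asymptotics of the following kind are usually read off from the theory of
H-functions \cite{CHN,CLX,KL}. We argue directly. For $\alpha=2$ we use the
saddle point method, as Wright did for his function \cite{Wright}.

\begin{lemma}\label{L:Tail}
For $b>0$ the function $g_b$ is continuous on $\R^d\setminus\{0\}$, and as
$|x|\to\infty$,
\[
g_b(x)\sim
\begin{cases}
A_b\,|x|^{-d-\alpha}, & \alpha<2,\\
A_b\,|x|^{m_b}e^{-B|x|^q}, & \alpha=2,
\end{cases}
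\qquad q:=\frac{2}{2-\beta}.
\]
Here $A_b>0$, $m_b\in\R$, and $B>0$ does not depend on $b$.
\end{lemma}

\begin{proof}
Changing $\nu$ only dilates $x$, so we take $\nu=2$.

\medskip\noindent\textbf{The case $\alpha<2$.}
The stable density $p_j=\calF^{-1}e^{-j|\xi|^\alpha}$ is continuous, and
$|x|^{d+\alpha}p_j(x)\to jA$ for some $A=A(d,\alpha)>0$
\cite[Theorem 2.1]{BG}. Take an integer $n$ with $n\alpha>d+2$; then $n\ge2$.
Solving a Vandermonde system, choose $c_1,\dots,c_n$ so that
\[
e(\tau):=E_{\beta,b}(-\tau)-\sum_{j=1}^nc_je^{-j\tau}=O(\tau^n)
\qquad\text{as }\tau\to0 .
\]
The linear terms give $\sum_jjc_j=1/\Gamma(\beta+b)>0$. The function
$e(|\xi|^\alpha)$ is of class $C^{d+2}$ on $\R^d$, and its derivatives of order
$d+2$ are integrable by \eqref{E:Symbol}. So
$x_i^{d+2}(g_b-\sum_jc_jp_j)$ is bounded and continuous for each $i$. Since
$d+2>d+\alpha$, the claim follows with $A_b=A/\Gamma(\beta+b)$.

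\medskip\noindent\textbf{The case $\alpha=2$.}
Now $h=\beta/2<1$ and $q=1/(1-h)$. For $z\in\Sigma$ we have
$\Re z^h\ge c|z|^h$, and the inverse Fourier transform of
$(z^\beta+|\xi|^2)^{-1}$ is the Bessel kernel
$\calR(z,x)=(2\pi)^{-d/2}(z^h/|x|)^{d/2-1}K_{d/2-1}(z^h|x|)$. The expansion
$K_{d/2-1}(\zeta)=(\pi/2\zeta)^{1/2}e^{-\zeta}(1+O(1/|\zeta|))$, valid as
$\zeta\to\infty$ in the right half-plane \cite[(10.40.2)]{NIST}, gives
\[
\calR(z,x)=c\,|x|^{(1-d)/2}z^{h(d-3)/2}e^{-z^h|x|}\big(1+O(1/|x|)\big)
\]
as $|x|\to\infty$, uniformly in $z\in\Sigma$. Read \eqref{E:Hankel} with
$\tau=|\xi|^2$ as an $L^2(\R^d)$-valued integral. It yields
\[
g_b(x)=\frac1{2\pi i}\int_{\partial\Sigma}e^zz^{\beta-b}\,\calR(z,x)\,\ud z,
\]
which is continuous for $x\ne0$. Let $|x|$ be large and $N=(h|x|)^q$, so that
$N^h|x|=N/h$. The decay of $e^{-z^h|x|}$ in $\Sigma$ lets us move the contour to
the line $z=N(1+iy)$, $y\in\R$. With $m=\beta-b+h(d-3)/2$ we obtain
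\[
g_b(x)=c\,|x|^{(1-d)/2}N^{m+1}e^{-N(1-h)/h}
\int_\R(1+iy)^me^{-N\phi(y)}\big(1+O(1/|x|)\big)\,\ud y,
\]
where $\phi(y)=h^{-1}((1+iy)^h-1)-iy=\frac{1-h}2y^2+O(|y|^3)$. The function
$\Re\phi$ is even, its derivative $-\Im(1+iy)^{h-1}$ is positive for $y>0$, and
it grows like $|y|^h$. Thus $\Re\phi(y)\ge c\min(y^2,|y|^h)$, and so
$N\Re\phi(v/\sqrt N)\ge c\min(v^2,|v|^h)$ for $N\ge1$. Substitute $y=v/\sqrt N$.
By dominated convergence, $\sqrt N$ times the last integral tends to
$\sqrt{2\pi/(1-h)}$. This gives the claim with $B=(1-h)h^{q-1}$.
\end{proof}

If $g_b$ has no continuous extension to the origin, we set $g_b(0)=\infty$.

\subsection{A convolution inequality}

Define
\[
\calG(t,x):=\omega(t^{-h}x),\qquad
\omega(x):=
\begin{cases}
(1+|x|)^{-2(d+\alpha)}, & \alpha<2,\\
e^{-B|x|^q}, & \alpha=2 .
\end{cases}
\]
Note that $\calG\le1$ and that $\calG$ increases with $t$. By Lemma
\ref{L:Tail} and $2^q>2$, we have $c\,\omega(2x)\le g_b(x)^2\le C\omega(x)$ for
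large $|x|$. So for $0<t_0\le t_1$ there are $c,C,R>0$ such that
\begin{equation}\label{E:Two}
c\,\calG(2^{-1/h}t_0,x)\le G_b(t,x)^2\le C\,\calG(t_1,x),
\qquad t_0\le t\le t_1,\quad|x|\ge R .
\end{equation}
The next lemma is a variant of the sub-semigroup property in \cite{Chen,CHN}.
It also applies to kernels that are unbounded at the origin.

\begin{lemma}\label{L:Conv}
Let $\psi=|g_b|^r$ with $r\ge2$, and suppose that $\psi$ is integrable. Then
\[
\psi_t*\calG(s,\cdot)\le C\,\calG(t+s,\cdot)\qquad\text{for all }s,t>0 .
\]
\end{lemma}

\begin{proof}
If $\alpha=2$, then $\calG(t,x)=\exp(-Bt|x/t|^q)$. Convexity of $|\cdot|^q$
gives $\calG(t,y)\calG(s,x-y)\le\calG(t+s,x)$. We may therefore take
$C=\int\psi/\omega$, which is finite by Lemma \ref{L:Tail}.

Let $\alpha<2$. By scaling we may assume $t+s=1$. The left side is at most
$\int\psi$, so it suffices to bound $\int\psi_t(y)\calG(s,x-y)\,\ud y$ by
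$C\omega(x)$ for large $|x|$. Where $|y|\le|x|/2$, use
$\calG(s,x-y)\le\omega(x/2)\le C\omega(x)$. Where $|y|>|x|/2$, use
$\psi_t(y)\le Ct^{h(d+2\alpha)}|y|^{-2(d+\alpha)}\le C\omega(x)$ and
$\int\calG(s,\cdot)\le\int\omega<\infty$.
\end{proof}

\section{Proofs of Theorems \ref{T:I} and \ref{T:II}}\label{S:Proof}

\subsection{Continuity of stochastic convolutions}

For an adapted, jointly measurable field $\Phi$, write
\[
\calS\Phi(t,x):=\iint_DY(t-s,x-y)\Phi(s,y)\,W(\ud s,\ud y).
\]

\begin{lemma}\label{L:Cont}
Let $p\ge2$ and $F=\Norm{\Phi}_p^2$. If $k\star F^{r/2}$ is locally bounded for
some $r>2$, then $\calS\Phi$ is well defined, adapted and
$L^p(\Omega)$-continuous, and $\Norm{\calS\Phi}_p^2\le4p\,k\star F$.
\end{lemma}

\begin{proof}
Since $F\le1+F^{r/2}$, the function $k\star F$ is finite. In view of
\eqref{E:BDG}, only the continuity needs proof. Let $\Phi_M=\Phi\,1_{\{F\le M\}}$
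and $Y_T=Y1_{\{t\le T\}}\in L^2(\R^{1+d})$. For $z,z'\in(0,T]\times\R^d$,
\[
\Norm{\calS\Phi_M(z)-\calS\Phi_M(z')}_p^2
\le4pM\Norm{Y_T(z-\cdot)-Y_T(z'-\cdot)}_{L^2(\R^{1+d})}^2,
\]
which tends to $0$ as $z'\to z$. Moreover,
\[
\Norm{\calS\Phi-\calS\Phi_M}_p^2\le4p\,M^{1-r/2}\,k\star F^{r/2},
\]
which tends to $0$ locally uniformly as $M\to\infty$.
\end{proof}

\subsection{Existence and moments}

\begin{proposition}\label{P:Ex}
Suppose that $J_0$ is locally bounded and that, for some $r>2$,
\begin{equation}\label{E:H}
|J_0|^r\star\calK_\lambda\quad\text{is locally bounded for every }\lambda>0 .
\end{equation}
Then there is a random field solution that satisfies parts (2) and (3) of
Theorem \ref{T:I} and for which $I$ is $L^p(\Omega)$-continuous for every $p\ge2$.
\end{proposition}

\begin{proof}
Fix $p\ge2$ and set
\[
\Lambda=5\sqrt p\,\max(L_\rho,\Lip),\qquad f=1+J_0^2,\qquad w=f+f\star\calK_\Lambda .
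\]
The resolvent identity $\Lambda^2(k+k\star\calK_\Lambda)=\calK_\Lambda$ gives
\begin{equation}\label{E:w}
\Lambda^2\,k\star w=f\star\calK_\Lambda\le w .
\end{equation}
By Jensen's inequality and \eqref{E:Mass}, and then by the same identity, we
have for $t\le T$
\[
w^{r/2}\le C_T\big(f^{r/2}+f^{r/2}\star\calK_\Lambda\big),\qquad
k\star w^{r/2}\le C_T\Lambda^{-2}f^{r/2}\star\calK_\Lambda .
\]
So $w$ and $k\star w^{r/2}$ are locally bounded, by \eqref{E:H}.

Consider the adapted $L^p(\Omega)$-continuous fields $v$ with
$\calN(v):=\sup_Dw^{-1/2}\Norm{v}_p<\infty$. Modulo versions they form a Banach
space, because $w$ is locally bounded. For such $v$ we have
$\Norm{\rho(J_0+v)}_p^2\le Cw$. By Lemma \ref{L:Cont} and \eqref{E:w}, the map
$\mathcal Tv:=\calS\rho(J_0+v)$ sends this space into itself, and
\[
\calN(\mathcal Tv-\mathcal Tv')\le\frac{2\sqrt p\,\Lip}{\Lambda}\,\calN(v-v')
\le\frac25\,\calN(v-v').
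\]
Let $I$ be the fixed point. It is the limit of the iterates $\mathcal T^n0$, so
it does not depend on $p$. Then $u=J_0+I$ is a random field solution.

The function $U=\Vip^2+\Norm{u}_p^2$ satisfies $U\le Cw$ and
\[
U\le f_0+\lambda^2\,k\star U .
\]
Here $(f_0,\lambda)=(\Vip^2+2J_0^2,\lambda_p)$ by \eqref{E:BDG}. When $p=2$ the
isometry also allows $(f_0,\lambda)=(\Vip^2+J_0^2,L_\rho)$. Iterate this
inequality. By \eqref{E:w}, the remainder $\lambda^{2n}k^{\star n}\star U$ is at
most $C(\lambda/\Lambda)^{2n}w$, which tends to $0$. Hence
$U\le f_0+f_0\star\calK_\lambda$, and this is \eqref{E:Up}.

Under the hypothesis of part (3), the isometry shows that
$V=\vip^2+\Norm{u}_2^2$ satisfies $V\ge\vip^2+J_0^2+l_\rho^2\,k\star V$.
Iterating and dropping the nonnegative remainder gives \eqref{E:Low}.
\end{proof}

\subsection{Uniqueness}

Definition \ref{D:Sol} contains no explicit growth condition. As in Widder's
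theory of positive temperatures \cite{Widder}, finiteness at a later time
supplies one.

\begin{proposition}\label{P:Uni}
Two random field solutions $u$ and $v$ with the same initial data are versions
of each other.
\end{proposition}

\begin{proof}
Let $F=\Norm{\rho(u)-\rho(v)}_2^2$. Then $\Norm{u-v}_2^2=k\star F$ is finite
everywhere, and $F\le\Lip^2\,k\star F$. Fix $T>0$ and apply \eqref{E:Two} to $Y$
with $t_0=2^{1/h}T$ and $t_1=t_0+T$. For every $x$ we get
\[
\int_0^T\!\!\int_{|x-y|\ge R}F(s,y)\,\calG(T,x-y)\,\ud y\,\ud s
\le C\,(k\star F)(t_1,x)<\infty .
\]
Take $x=0$ to cover the region $|y|\ge R$, and any $x$ with $|x|=2R$ to cover
the region $|y|\le R$. It follows that
\[
H(s):=\int_{\R^d}F(s,y)\,\calG(T-s,y)\,\ud y
\]
is integrable on $(0,T)$. Now integrate $F\le\Lip^2\,k\star F$ at time $t$
against $\calG(T-t,\cdot)$. Since $k$ is even in space, \eqref{E:Scale} and
Lemma \ref{L:Conv} give
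\[
H(t)\le C\int_0^t(t-s)^{\theta-1}H(s)\,\ud s,\qquad0<t<T .
\]
Hence $\int_0^Te^{-\kappa t}H\,\ud t\le
C\,\Gamma(\theta)\kappa^{-\theta}\int_0^Te^{-\kappa t}H\,\ud t$, and taking
$\kappa$ large shows that $H=0$ a.e. As $T$ is arbitrary, $F=0$ a.e., and so
$\Norm{u-v}_2^2=k\star F$ vanishes everywhere.
\end{proof}

\subsection{A lemma on measure-valued data}

\begin{lemma}\label{L:Data}
Under the hypotheses of Theorem \ref{T:II}, condition \eqref{E:H} holds for all
$r\in(2,3)$ close enough to $2$.
\end{lemma}

\begin{proof}
We treat each term $G_b*\mu$ of \eqref{E:J0} separately, where $\mu=\mu_{b-1}$.
First, for every $T>0$,
\begin{equation}\label{E:Third}
\int_\R\calG(T,x-y)^{1/3}\,|\mu|(\ud y)\quad\text{is bounded for $x$ in bounded sets.}
\end{equation}
If $\alpha=2$, this follows from \eqref{E:Meas} and $q\ge1+\lfloor\beta\rfloor$.
If $\alpha<2$, it holds because $\sup_y|\mu|([y,y+1])<\infty$ and
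$2(1+\alpha)/3>1$. Since $g_b$ is bounded, \eqref{E:Two} and \eqref{E:Third}
show in particular that \eqref{E:J0} converges absolutely.

If $b=1$ and $h\ge1$, then $\mu$ has a bounded density. Since $g_1$ is
integrable, $G_1*\mu$ is bounded, and \eqref{E:Mass} applies.

In the remaining cases $2b-1-h>0$, because $h<2$. Hence
$a:=1+h+r(b-1-h)$ is positive for $r$ close to $2$. Put $\chi=|g_b|^r$ and
$\psi=g_{\beta+\gamma}^2$, so that
\[
|G_b(t,\cdot)|^r=t^{a-1}\chi_t,\qquad k(t,\cdot)=t^{\theta-1}\psi_t .
\]
Both $\chi$ and $\psi$ are bounded, so by Lemma \ref{L:Tail} both $\chi_t$ and
$\psi_t$ are at most $Ct^{-h}\calG(t,\cdot)$. Suppose that
$t_0+\dots+t_n=t$ with all $t_i>0$. Apply this pointwise bound to the factor with
the largest $t_i$, which is at least $t/(n+1)$, and absorb the other $n$ factors
by Lemma \ref{L:Conv}:
\[
\chi_{t_0}*\psi_{t_1}*\dots*\psi_{t_n}
\le C^{n+1}\Big(\frac{n+1}{t}\Big)^{h}\calG(t,\cdot).
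\]
Integrating against $t_0^{a-1}\prod_{i=1}^nt_i^{\theta-1}$ over the simplex and
summing over $n$, we find
\[
\big(|G_b|^r\star\calK_\lambda\big)(t,x)\le M(t)\,\calG(t,x),\qquad
M(t):=\sum_{n\ge1}\lambda^{2n}C^{n+1}\Big(\frac{n+1}{t}\Big)^{h}
\frac{\Gamma(a)\Gamma(\theta)^n}{\Gamma(a+n\theta)}\,t^{a+n\theta-1}.
\]
The series converges locally uniformly on $(0,\infty)$. By Minkowski's integral
inequality,
\[
\big(|G_b*\mu|^r\star\calK_\lambda\big)(t,x)^{1/r}
\le M(t)^{1/r}\int_\R\calG(t,x-y)^{1/r}\,|\mu|(\ud y).
\]
The right side is locally bounded by \eqref{E:Third}, since $r<3$.
\end{proof}

\subsection{Completion of the proofs}\label{SS:End}

\begin{proof}[Proof of Theorems \ref{T:I} and \ref{T:II}]
The function $J_0$ is continuous by Lemma \ref{L:J0}. Condition \eqref{E:H}
follows from \eqref{E:Bdd} and \eqref{E:Mass} for Theorem \ref{T:I}, and from
Lemma \ref{L:Data} for Theorem \ref{T:II}. Propositions \ref{P:Ex} and
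\ref{P:Uni} now give existence, uniqueness and parts (1)--(3). In Case I,
inserting \eqref{E:Bdd} and \eqref{E:Mass} into \eqref{E:Up} gives \eqref{E:Exp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:No}]
We have $d<2\alpha$ and $\theta>\beta-1>0$, and $\delta_0$ clearly satisfies
\eqref{E:Meas}. By the isometry, a solution would satisfy
$\Norm{\rho(u)}_2^2\ge J_0^2=G_1^2$. The kernel $k$ is continuous on $D$ and is
positive at some point $(t,x)$. For small $\varepsilon>0$, \eqref{E:Scale} then gives
\[
\big(k\star\Norm{\rho(u)}_2^2\big)(t,x)
\ge c\int_0^\varepsilon\!\!\int_{|y|\le\varepsilon}G_1(s,y)^2\,\ud y\,\ud s
=c\int_0^\varepsilon s^{-h}\int_{|z|\le\varepsilon s^{-h}}g_1(z)^2\,\ud z\,\ud s .
\]
This is infinite because $h\ge1$, which contradicts Definition \ref{D:Sol}.
\end{proof}

\appendix
\section{Appendix: Continuity of the homogeneous solution}

Condition \eqref{E:Bdd} concerns $J_0$ and not the measures themselves, and
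$G_b$ may be singular at $x=0$. The continuity of $J_0$ therefore needs an
argument.

\begin{lemma}\label{L:J0}
In Cases I and II, $J_0$ is continuous on $D$.
\end{lemma}

\begin{proof}
The absolute convergence of \eqref{E:J0} at $x=0$ and the lower bound in
\eqref{E:Two} show that $\int\calG(T,y)^{1/2}|\mu_j|(\ud y)<\infty$ for every
$T$. For $(t,x)$ in a compact set and $|y|$ large, the upper bound in
\eqref{E:Two} gives $|G_b(t,x-y)|\le C\,\calG(T,y)^{1/2}$ for some $T$. In Case
II the kernels are continuous, so dominated convergence proves the lemma.

In Case I we first remove the singularity by interpolation in time. For a
function $F$ of $t$, put
\[
P_\varepsilon F(t)=
\begin{cases}
F(\varepsilon), & \beta\le1,\\
F(\varepsilon)+\varepsilon^{-1}(t-\varepsilon)\big(F(2\varepsilon)-F(\varepsilon)\big), & \beta>1 .
\end{cases}
\]
With $\tau=\frac\nu2|\xi|^\alpha$, the series for $E_{\beta,b}$ gives
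\[
t^\beta\calF G_b(t,\cdot)(\xi)=\frac{t^{b-1}}{\Gamma(b-\beta)\,\tau}
-\frac{t^{b-1}}{\tau}E_{\beta,b-\beta}(-t^\beta\tau).
\]
For integers $1\le b\le\Ceil{\beta}$, the operator $1-P_\varepsilon$ annihilates
the first term. By \eqref{E:Symbol} the second is $O(|\xi|^{-2\alpha})$ at
infinity, locally uniformly in $t$. Since $d<2\alpha$, the kernel
$(1-P_\varepsilon)[t^\beta G_b]$ extends continuously from $\{x\ne0\}$ to all of
$D$. Passing to this extension does not change its convolution with
$\mu_{b-1}$: either $g_b$ is continuous, or $g_b(0)=\infty$ and the convergence
of \eqref{E:J0} excludes atoms. By dominated convergence as above,
$(1-P_\varepsilon)[t^\beta J_0]$ is continuous. Finally, \eqref{E:Bdd} gives
$P_\varepsilon[t^\beta J_0]=O(\varepsilon^{\beta+1-\Ceil{\beta}})$, which tends to
$0$ locally uniformly as $\varepsilon\to0$. Hence $t^\beta J_0$ is continuous.
\end{proof}

\begin{thebibliography}{99}

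\bibitem{BG}
R.~M. Blumenthal and R.~K. Getoor.
Some theorems on stable processes.
\emph{Trans. Amer. Math. Soc.} 95 (1960), 263--273.

\bibitem{CK}
E.~Carlen and P.~Kr\'ee.
$L^p$ estimates on iterated stochastic integrals.
\emph{Ann. Probab.} 19 (1991), 354--368.

\bibitem{Chen}
L.~Chen.
Nonlinear stochastic time-fractional diffusion equations on $\R$: moments,
H\"older regularity and intermittency.
\emph{Trans. Amer. Math. Soc.} 369 (2017), 8497--8535.

\bibitem{CD}
L.~Chen and R.~C. Dalang.
Moments and growth indices for the nonlinear stochastic heat equation with rough
initial conditions.
\emph{Ann. Probab.} 43 (2015), 3006--3051.

\bibitem{CGS}
L.~Chen, Y.~Guo and J.~Song.
Moments and asymptotics for a class of SPDEs with space-time white noise.
arXiv:2206.10069, 2022.

\bibitem{CHN}
L.~Chen, Y.~Hu and D.~Nualart.
Nonlinear stochastic time-fractional slow and fast diffusion equations on $\R^d$.
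\emph{Stochastic Process. Appl.} 129 (2019), 5073--5112; arXiv:1509.07763.

\bibitem{CLX}
L.~Chen, C.~Y. Lee and P.~Xia.
Strong local nondeterminism for stochastic time-fractional slow and fast
diffusion equations.
arXiv:2602.05317, 2026.

\bibitem{Chong}
C.~Chong.
L\'evy-driven Volterra equations in space and time.
arXiv:1407.8092, 2014.

\bibitem{FK}
M.~Foondun and D.~Khoshnevisan.
Intermittence and nonlinear parabolic stochastic partial differential equations.
\emph{Electron. J. Probab.} 14 (2009), 548--568.

\bibitem{Huang}
J.~Huang.
On stochastic heat equation with measure initial data.
arXiv:1612.04763, 2016.

\bibitem{KL}
K.-H. Kim and S.~Lim.
Asymptotic behaviors of fundamental solution and its derivatives related to
space-time fractional differential equations.
arXiv:1504.07386, 2015.

\bibitem{MN}
J.~B. Mijena and E.~Nane.
Space-time fractional stochastic partial differential equations.
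\emph{Stochastic Process. Appl.} 125 (2015), 3301--3326.

\bibitem{NIST}
F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert and C.~W. Clark, editors.
\emph{NIST Handbook of Mathematical Functions}.
Cambridge University Press, 2010.

\bibitem{Walsh}
J.~B. Walsh.
An introduction to stochastic partial differential equations.
\emph{Lecture Notes in Math.} 1180, 265--439. Springer, 1986.

\bibitem{Widder}
D.~V. Widder.
Positive temperatures on an infinite rod.
\emph{Trans. Amer. Math. Soc.} 55 (1944), 85--95.

\bibitem{Wright}
E.~M. Wright.
The generalized Bessel function of order greater than one.
\emph{Quart. J. Math., Oxford Ser.} 11 (1940), 36--48.

\end{thebibliography}
\end{document}
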